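\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{\bf R\'enyi divergence, $L_p$-affine surface area and surface bodies:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Werner showed that the $L_p$-affine surface areas of a convex body are
exponentials of R\'enyi divergences of cone measures, and that these
divergences can be read off from the first order volume loss of surface
bodies. We give a self-contained proof of both statements.
\par
The first is a short computation. The second has so far rested on the
surface body theorem of Sch\"utt and Werner. We prove that theorem in full
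generality by one rescaling and a compactness argument. No approximating
ellipsoids are needed, and points of zero curvature need no separate
estimate.
\end{abstract}

\section{Introduction.}

The $L_p$-affine surface areas, defined by Lutwak \cite{Lu} for $p>1$ and by
Sch\"utt and Werner \cite{SW2004} for the remaining $p\neq -n$, are one of the
places where convex geometry meets information theory. Paouris and Werner
\cite{PW} expressed a limit of these quantities through the relative entropy
of the cone measures $Q_K$ and $P_K$ of a convex body $K$ and its polar.
Werner \cite{W} then treated each $p$ individually. With $\alpha=p/(n+p)$,
her results combine to
\begin{equation}\label{chain}
n|K|^{1-\alpha}|K^\circ|^{\alpha}\,e^{(\alpha-1)D_\alpha(P_K\|Q_K)}
= as_p(K)
= c_n\lim_{s\to0}\frac{|K|-|K_{f_p,s}|}{s^{2/(n-1)}} .
\end{equation}
Here $D_\alpha$ is the R\'enyi divergence and $K_{f_p,s}$ is a surface body.
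The second equality, which requires an integrability condition, is the
geometric interpretation of $D_\alpha$.
\par
The two equalities differ greatly in depth. The first,
\cite[Theorem 2.4]{W}, is a comparison of exponents once the densities of the
cone measures are known. We prove it, and its mixed version, in a few lines.
We do not claim to improve on that computation, which leaves essentially
nothing to remove. The difficulty in (\ref{chain}) lies in the second
equality, for which \cite{W} quotes the surface body theorem of
\cite{SW2004}. This is the part that we simplify.
\par
We keep the outer frame of Sch\"utt and Werner \cite{SW1990,SW2004}: write the
volume loss as an integral over $\partial K$, dominate the integrand by means
of an inscribed ball, and find its pointwise limit. This frame is still the
usual one; see \cite{ABW,BLW}. The laborious step is the pointwise limit,
where one has to control caps whose direction is not known. The established
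method compares $\partial K$ with approximating ellipsoids, estimates their
caps, and treats points of zero curvature by another argument.
\par
We do not estimate the direction of the cap at all. We rescale so that
$\partial K$ tends to its osculating paraboloid, and let a subsequence of the
rescaled half-spaces converge. It then remains to see that, among the caps of
a paraboloid cut off through a given point of its axis, the horizontal one has
the smallest projection. This follows by completing a square. Passing to the
osculating paraboloid is a familiar device, used for instance for random
polytopes in \cite{BFH}. What we contribute is its combination with
compactness of half-spaces, which replaces the cap estimates.

\medskip
Section 2 contains the identities between divergences and affine surface
areas. Section 3 contains the proof of the surface body theorem and the
resulting interpretations of the divergences, including the relative entropy.

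\bigskip
{\bf Further Notation.}
\smallskip

\noindent
Throughout, $n\geq2$, $d=n-1$, and $K\subset\R^n$ is a convex body with $0$ in
its interior. It does not matter whether $0$ is the centroid. We write
$K^\circ$ for the polar body, $h_K$ for the support function, $|\cdot|$ for
volume in the appropriate dimension, $B_2^n(z,r)$ for a Euclidean ball and
$B_2^n=B_2^n(0,1)$. The surface measures of $\partial K$ and $S^{n-1}$ are
$\mu$ and $\sigma$. At $x\in\partial K$, the outer unit normal is $N=N_K(x)$,
the generalized Gauss curvature is $\kappa=\kappa_K(x)$, and
$h=h(x)=\langle x,N\rangle$. If $K\in C^2_+$, that is, $\partial K$ is $C^2$
with $\kappa>0$, then $f_K=1/(\kappa\circ N_K^{-1})$ is the curvature function.
\par
Apart from elementary convexity, we use three classical facts; see
\cite{EG,Sch}. The first is polar integration: for Borel $\phi\geq0$,
\begin{equation}\label{polar}
\int_K\phi\,dz=\int_{\partial K}\int_0^1\phi(\tau x)\,\tau^{n-1}h(x)\,d\tau\,d\mu(x).
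\end{equation}
The second is Aleksandrov's theorem. For $\mu$-almost every $x$ the normal $N$
is unique, and there is $\delta>0$ such that, within the cylinder
\[
\{x+y-\zeta N:\ y\in N^\perp,\ \|y\|<\delta,\ |\zeta|<\delta\},
\]
the body $K$ is given by $\zeta\geq g(y)$, where $g\geq0$ is convex and
\begin{equation}\label{alex}
g(y)=\tfrac12\langle Ay,y\rangle+o(\|y\|^2),\qquad \kappa(x)=\det A,
\end{equation}
with $A$ positive semidefinite. The third is the Lebesgue differentiation
theorem: if $f\in L^1(\mu)$, then for $\mu$-almost every $x$ the $\mu$-average
of $|f-f(x)|$ over $\partial K\cap B_2^n(x,\eps)$ tends to $0$ with $\eps$.

\section{R\'enyi divergences of cone measures.}

As in \cite{PW,W}, let $P_K=p_K\,\mu$ and $Q_K=q_K\,\mu$, where
\[
p_K=\frac{\kappa\,h^{-n}}{n|K^\circ|},\qquad q_K=\frac{h}{n|K|}.
\]
For real $\alpha\neq1$,
\[
D_\alpha(P_K\|Q_K)=\frac1{\alpha-1}\log\int_{\partial K}p_K^\alpha q_K^{1-\alpha}\,d\mu ,
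\]
and $D_1(P_K\|Q_K)=\int_{\partial K} p_K\log(p_K/q_K)\,d\mu$. Exchanging $p_K$
and $q_K$ defines $D_\alpha(Q_K\|P_K)$. Infinite values are allowed, with
$0^0=1$ and $0^\alpha=\infty$ for $\alpha<0$. For $-\infty\leq p\leq\infty$,
$p\neq-n$, the $L_p$-affine surface area is
\[
as_p(K)=\int_{\partial K}\kappa^{\frac p{n+p}}\,h^{-\frac{n(p-1)}{n+p}}\,d\mu ,
\]
where the exponents are replaced by their limits if $p=\pm\infty$.
\par
The cone measure $cm_K(S)$ of a Borel set $S\subset\partial K$ is the volume
of $\{\tau x: x\in S,\ 0\leq\tau\leq1\}$ divided by $|K|$. We first recall the
standard reason why $P_K$ and $Q_K$ are called cone measures; compare
\cite{PW}.

\begin{proposition}\label{cone}
We have $Q_K=cm_K$. If $K\in C^2_+$ and
$\pi:\partial K\to\partial K^\circ$ is the polarity map $\pi(x)=N_K(x)/h(x)$,
then $P_K(S)=cm_{K^\circ}(\pi(S))$ for all Borel sets $S\subset\partial K$.
\end{proposition}

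\noindent{\bf Proof.}
The first claim is (\ref{polar}). The radial function of $K^\circ$ is $1/h_K$
and the Gauss map has Jacobian $\kappa$. So the cone over $\pi(S)$ has volume
$\frac1n\int_{N_K(S)}h_K^{-n}\,d\sigma=\frac1n\int_S\kappa h^{-n}\,d\mu$.
\qed

\medskip
For a general body, $P_K$ need not have mass one; it vanishes for polytopes.
The formulas above are then taken as definitions, as in
\cite[Definition 2.2]{W}.

\begin{theorem}[{\cite[Theorem 2.4]{W}}]\label{main}
Let $K$ be a convex body and let $\alpha\neq1$ be real. Then
\begin{align*}
D_\alpha(P_K\|Q_K)&=\frac1{\alpha-1}\log
\frac{as_{n\frac{\alpha}{1-\alpha}}(K)}{n|K|^{1-\alpha}|K^\circ|^{\alpha}},\\
D_\alpha(Q_K\|P_K)&=\frac1{\alpha-1}\log
\frac{as_{n\frac{1-\alpha}{\alpha}}(K)}{n|K|^{\alpha}|K^\circ|^{1-\alpha}}.
\end{align*}
Equivalently, for $-\infty\leq p\leq\infty$, $p\neq-n$,
\begin{equation}\label{expform}
\frac{as_p(K)}{n|K|^{\frac n{n+p}}|K^\circ|^{\frac p{n+p}}}
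=e^{-\frac n{n+p}D_{\frac p{n+p}}(P_K\|Q_K)}
=e^{-\frac p{n+p}D_{\frac n{n+p}}(Q_K\|P_K)},
\end{equation}
where a term containing $D_1$ is omitted (see Remark (i) below).
\end{theorem}

\noindent{\bf Proof.}
Let $\beta=p/(n+p)$, which takes every real value. Since $1-\beta=n/(n+p)$,
the integrand of $as_p(K)$ is
\[
(\kappa h^{-n})^{\beta}\,h^{1-\beta}
=n|K|^{1-\beta}|K^\circ|^{\beta}\;p_K^\beta\,q_K^{1-\beta}.
\]
Integrate, and take $\beta=\alpha$ or $\beta=1-\alpha$. \qed

\medskip
For $K_1,\dots,K_n\in C^2_+$, the mixed $p$-affine surface area is
\[
as_p(K_1,\dots,K_n)=\int_{S^{n-1}}\prod_{i=1}^n
\big(h_{K_i}^{1-p}f_{K_i}\big)^{\frac1{n+p}}\,d\sigma .
\]
The mixed divergences of \cite[Definition 2.3]{W} are the divergences
$D_\alpha(\mathbf P\|\mathbf Q)$ and $D_\alpha(\mathbf Q\|\mathbf P)$ formed on
$(S^{n-1},\sigma)$ with the densities
\[
\mathbf p=\prod_{i=1}^n\left(\frac{h_{K_i}^{-n}}{n|K_i^\circ|}\right)^{1/n},
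\qquad
\mathbf q=\prod_{i=1}^n\left(\frac{h_{K_i}f_{K_i}}{n|K_i|}\right)^{1/n}.
\]

\begin{theorem}[{\cite[Theorem 2.5]{W}}]\label{mixed}
For $K_1,\dots,K_n\in C^2_+$, Theorem \ref{main} holds with $P_K$, $Q_K$,
$as_p(K)$, $|K|$, $|K^\circ|$ replaced by $\mathbf P$, $\mathbf Q$,
$as_p(K_1,\dots,K_n)$, $\prod_i|K_i|^{1/n}$, $\prod_i|K_i^\circ|^{1/n}$.
\end{theorem}

\noindent{\bf Proof.}
With $\beta$ as before,
$(h_{K_i}^{1-p}f_{K_i})^{1/(n+p)}
=(h_{K_i}^{-n})^{\beta/n}(h_{K_i}f_{K_i})^{(1-\beta)/n}$.
Multiply over $i$ and integrate. \qed

\bigskip
{\bf Remarks.}
\smallskip

\noindent
(i) A term omitted from (\ref{expform}) has the form $e^{-0\cdot D_1}$ and may
be read as $1$. For $p=0$ the identity then remains true. For $p=\pm\infty$
it says that $P_K(\partial K)=1$. This holds for $K\in C^2_+$ by Proposition
\ref{cone}, and fails for polytopes.
\smallskip

\noindent
(ii) In \cite[Proposition 2.1]{W} the two boundaries are identified by
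$N_{K^\circ}^{-1}\circ N_K$. This should be $\pi$, as non-spherical ellipsoids
show.
\smallskip

\noindent
(iii) The same factorization of the integrand underlies the general affine
surface areas of \cite{Lud} and the $f$-divergences of \cite{Wf}.

\section{Surface bodies and the geometry of R\'enyi divergence.}

Let $f\in L^1(\mu)$ be positive almost everywhere, and put
$\nu(S)=\int_{S\cap\partial K}f\,d\mu$. An oriented hyperplane $H$ bounds two
closed half-spaces $H^+$ and $H^-$. We write
$H^-(z,u)=\{z':\langle z'-z,u\rangle\geq0\}$. The surface body of
\cite{SW2004} is
\[
K_{f,s}=\bigcap_{\nu(H^-)\leq s}H^+ .
\]
For $x\in\partial K$, let $x_s$ be the point of $[0,x]\cap\partial K_{f,s}$.
The minimal function $M_f(x)$ is the infimum over $s>0$ of the $\mu$-averages
of $f$ over the caps
\[
\partial K\cap H^-\big(x_s,N_{K_{f,s}}(x_s)\big).
\]
Only those $s$ count for which the average is defined. Where the normal is
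not unique, any choice may be made. Let $r(x)$ be the largest $r\geq0$ with
$B_2^n(x-rN,r)\subset K$. We call $f$ {\em admissible} if it is integrable,
positive almost everywhere, and
\begin{equation}\label{intcond}
\int_{\partial K}\frac{d\mu(x)}{M_f(x)^{2/d}\,r(x)}<\infty .
\end{equation}

\begin{theorem}[Sch\"utt and Werner \cite{SW2004}]\label{surface}
Let $K$ be a convex body, let $f$ be admissible, and let
$c_n=2|B_2^{d}|^{2/d}$. Then
\[
L(f):=c_n\lim_{s\to0}\frac{|K|-|K_{f,s}|}{s^{2/d}}
=\int_{\partial K}\frac{\kappa^{1/d}}{f^{2/d}}\,d\mu .
\]
\end{theorem}

The first of our two lemmas records standard properties of surface bodies.
The second replaces the cap estimates.

\begin{lemma}\label{basic}
For each $\eta\in(0,1)$ we have $(1-\eta)K\subset K_{f,s}\subset K$ for all
small $s$. Every $z\in\partial K_{f,s}\cap\operatorname{int}K$ lies on a
hyperplane $H$ with $\nu(H^-)\leq s$, and hence with $K_{f,s}\subset H^+$.
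\end{lemma}

\noindent{\bf Proof.}
Half-spaces that miss $K$ have $\nu$-measure zero, so $K_{f,s}\subset K$.
A hyperplane meeting $\operatorname{int}K$ intersects $\partial K$ in a null
set. Hence $\nu(H^-)$ is continuous and positive on the set of such
hyperplanes. It has a positive minimum over those meeting $(1-\eta)K$, and for
$s$ below this minimum $(1-\eta)K\subset K_{f,s}$.
\par
Now take $z_j\notin K_{f,s}$ with $z_j\to z$. There are $H_j$ with
$\nu(H_j^-)\leq s$, $z_j\notin H_j^+$ and $z\in H_j^+$. As $H_j$ meets
$[z,z_j]$, a subsequence converges to a hyperplane $H$ through $z$, and
$\nu(H^-)\leq s$ by continuity. \qed

\begin{lemma}\label{blowup}
For almost every $x\in\partial K$ the following statements hold, with
\[
\lambda=f(x)\,|B_2^d|\,(2h)^{d/2}\kappa^{-1/2}\in(0,\infty].
\]
\noindent
{\rm (i)} If $\eps_k\downarrow0$, $(1-\eps_k^2)x\in H_k$ and $0\notin H_k^-$,
then $\liminf_k\eps_k^{-d}\,\nu(H_k^-)\geq\lambda$.
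\smallskip

\noindent
{\rm (ii)} $\limsup_{\eps\downarrow0}\eps^{-d}\,
\nu\big(H^-((1-\eps^2)x,N)\big)\leq\lambda$.
\end{lemma}

\noindent{\bf Proof.}
Let $x$ be a Lebesgue point of $f$ at which $0<f(x)<\infty$ and (\ref{alex})
holds. For $w\in N^\perp$ put
\[
\varphi(w)=\tfrac12\langle Aw,w\rangle,\qquad
g_\eps(w)=\eps^{-2}g(\eps w),\qquad
\Phi_\eps(w)=x+\eps w-\eps^2g_\eps(w)N .
\]
Then $\Phi_\eps$ parametrizes $\partial K$ near $x$, and $g_\eps\to\varphi$
uniformly on bounded sets. By convexity, $\nabla g(y)\to0$ as $y\to0$. So the
Jacobian of $\Phi_\eps$ is $\eps^d(1+o(1))$, uniformly on bounded sets. Since
$x$ is a Lebesgue point and $\mu(\partial K\cap B_2^n(x,\eps))=O(\eps^d)$,
\begin{equation}\label{mass}
\eps^{-d}\,\nu(\Phi_\eps(C))\longrightarrow f(x)\,|C|
\qquad\text{for every bounded Borel set }C\subset N^\perp .
\end{equation}
Let $E=\{w:\varphi(w)<h\}$. Then $\lambda=f(x)|E|$, also when $\kappa=0$.
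\smallskip

(i) Pass to a subsequence along which the lower limit is a limit. Write
$H_k^-=H^-((1-\eps_k^2)x,u_k)$ and scale the normal so that
\[
u_k=\eps_kv_k+b_kN,\qquad v_k\in N^\perp,\qquad \|v_k\|^2+b_k^2=1 .
\]
Along a further subsequence, $(v_k,b_k)\to(v,b)\neq(0,0)$. The condition
$0\notin H_k^-$ says that $\eps_k\langle x,v_k\rangle+b_kh>0$, so $b\geq0$.
The point $\Phi_{\eps_k}(w)$ belongs to $H_k^-$ exactly when
\[
\langle v_k,w\rangle+b_k\big(h-g_{\eps_k}(w)\big)+\eps_k\langle x,v_k\rangle\geq0 .
\]
Therefore, if $C$ is a compact subset of the open convex set
\[
W=\{w\in N^\perp:\ \langle v,w\rangle+b\,(h-\varphi(w))>0\},
\]
then $\Phi_{\eps_k}(C)\subset H_k^-$ for large $k$. By (\ref{mass}), the lower
limit is at least $f(x)|W|$.
\par
It remains to check that $|W|\geq|E|$. If $b=0$, then $W$ is a half-space. If
$b>0$ and $A$ is singular, then $W$ contains a ray from $0$ in $\ker A$. In
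both cases $|W|=\infty$. Otherwise put $w_0=A^{-1}v/b$. Completing the square
gives
\[
W=\{w:\varphi(w-w_0)<h+\varphi(w_0)\}\supset w_0+E .
\]

(ii) We may assume that $\kappa>0$, so that $E$ is bounded. Fix $\theta>1$.
For small $\eps$ we have $g_\eps>h$ on $\partial(\theta E)$. In the coordinates
$x+y-\zeta N$, the cap $K\cap H^-((1-\eps^2)x,N)$ is the part of $K$ where
$0\leq\zeta\leq\eps^2h$. Thus it has no point with
$y\in\partial(\eps\theta E)$. Since it is convex and contains $x$, all its
points have $y\in\eps\theta E$. Its intersection with $\partial K$ is therefore
contained in $\Phi_\eps(\theta E)$. By (\ref{mass}), the upper limit is at most
$\theta^d\lambda$. Let $\theta\downarrow1$. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{surface}.}
By Lemma \ref{basic}, for small $s$ we have $0\in\operatorname{int}K_{f,s}$ and
$x_s=(1-t_s(x))\,x$, where $t_s\geq0$ tends to $0$ uniformly. Whenever
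$t_s(x)>0$, the lemma also gives a hyperplane $H_{s}$ that supports $K_{f,s}$
at $x_s$ and satisfies $\nu(H_s^-)\leq s$. Note that $0\notin H_s^-$. By
(\ref{polar}),
\begin{equation}\label{vol}
\frac{|K|-|K_{f,s}|}{s^{2/d}}
=\int_{\partial K}\frac{1-(1-t_s)^n}{n\,s^{2/d}}\;h\,d\mu .
\end{equation}
The integrand is at most $h\,t_s/s^{2/d}$, and at least $(1-t_s)^{n-1}$ times
this quantity.
\smallskip

{\em The pointwise limit.} Let $x$ be as in Lemma \ref{blowup}. Part (i),
applied with $\eps^2=t_s(x)$ along any sequence $s\to0$ with $t_s(x)>0$, gives
$\limsup t_s/s^{2/d}\leq\lambda^{-2/d}$. If $\lambda<\lambda'<\infty$, apply
part (ii) with $\eps=(s/\lambda')^{1/d}$. For small $s$, the half-space
$H^-((1-\eps^2)x,N)$ has $\nu$-measure at most $s$. So $x_s$ is not in its
interior, which means that $t_s\geq(s/\lambda')^{2/d}$. Consequently
\[
\lim_{s\to0}\frac{h\,t_s(x)}{s^{2/d}}=h\,\lambda^{-2/d}
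=\frac{\kappa(x)^{1/d}}{c_n\,f(x)^{2/d}} .
\]

{\em Domination.} Choose $\rho,R>0$ with
$\rho B_2^n\subset K\subset RB_2^n$. Fix a small $s$. The radial projection
from $\partial K$ to $\partial K_{f,s}$ is bi-Lipschitz, so for almost every
$x$ the normal of $K_{f,s}$ at $x_s$ is unique. Take such an $x$, with
$t=t_s(x)>0$ and $r=r(x)>0$. Then $\partial K\cap H_s^-$ is one of the caps in
the definition of $M_f(x)$.
\par
The body $K$ contains the balls $B_2^n(x-rN,r)$ and $B_2^n(x_s,t\rho)$. If
$t\leq r\rho/R^2$, then $H_s$ cuts the first in a ball of squared radius at
least
\[
r^2-\|x_s-(x-rN)\|^2=2rth-t^2\|x\|^2\geq\rho\,rt .
\]
If $t>r\rho/R^2$, then $H_s$ cuts the second in a ball of squared radius
$t^2\rho^2\geq\gamma\,rt$, where $\gamma=\rho^3/R^2\leq\rho$. The orthogonal
projection of $\partial K\cap H_s^-$ to $H_s$ covers $K\cap H_s$. So in both
cases
\[
s\geq\nu(H_s^-)\geq M_f(x)\,\mu(\partial K\cap H_s^-)
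\geq M_f(x)\,|B_2^d|\,(\gamma\,rt)^{d/2}.
\]
Hence $h\,t_s/s^{2/d}\leq C/(M_f^{2/d}\,r)$ almost everywhere, with $C$
depending only on $K$. By (\ref{intcond}), dominated convergence applies to
(\ref{vol}) along every sequence $s\to0$. \qed

\bigskip
The geometric interpretations now follow by the choices of weight made in
\cite[Corollaries 3.2--3.4]{W}. We begin with the second equality in
(\ref{chain}).

\begin{corollary}\label{corp}
Let $-\infty\leq p\leq\infty$, $p\neq-n$, $\beta=p/(n+p)$, and
\[
f_p=\kappa^{\frac{1-d\beta}2}\;h^{\frac{d((n+1)\beta-1)}2}.
\]
If $f_p$ is admissible, then $L(f_p)=as_p(K)$. Thus
$L(f_p)/(n|K|^{1-\beta}|K^\circ|^\beta)$ equals the exponentials in
{\rm(\ref{expform})}.
\end{corollary}

\noindent{\bf Proof.}
Almost everywhere, $\kappa^{1/d}f_p^{-2/d}=(\kappa h^{-n})^\beta h^{1-\beta}$.
Apply Theorems \ref{surface} and \ref{main}. \qed

\medskip
In the remaining two corollaries, $\kappa>0$ almost everywhere. For $\psi>0$
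we put $f_\psi=\kappa^{1/2}\psi^{-d/2}$. By Theorem \ref{surface},
\begin{equation}\label{psi}
L(f_\psi)=\int_{\partial K}\psi\,d\mu\qquad\text{if $f_\psi$ is admissible.}
\end{equation}
Condition (\ref{intcond}) holds whenever $f$ and $r$ are bounded away from
zero, because $M_f\geq\operatorname{ess\,inf}f$.

\begin{corollary}\label{corKL}
Suppose that there are $0<r_0\leq R_0<\infty$ such that
\[
B_2^n(x-r_0N,r_0)\subset K\subset B_2^n(x-R_0N,R_0)
\qquad\text{for all }x\in\partial K .
\]
For $a\in\R$ let $\psi_1=p_K\,(a+\log(p_K/q_K))$ and
$\psi_2=q_K\,(a+\log(q_K/p_K))$. Then
\[
L(f_{\psi_1})=D_1(P_K\|Q_K)+a\,\frac{as_\infty(K)}{n|K^\circ|},
\qquad
L(f_{\psi_2})=D_1(Q_K\|P_K)+a .
\]
Each identity holds as soon as the corresponding $\psi_i$ is positive almost
everywhere and $f_{\psi_i}$ is integrable. This is the case for all large $a$.
\end{corollary}

\noindent{\bf Proof.}
We have $r\geq r_0$ and $R_0^{-d}\leq\kappa\leq r_0^{-d}$ almost everywhere.
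So $p_K$ and $q_K$ are bounded and bounded away from zero. Hence $\psi_i$ is
bounded, $f_{\psi_i}$ is bounded away from zero, and (\ref{psi}) applies. If
$a>\|\log(p_K/q_K)\|_\infty$, then $\psi_i$ is also bounded away from zero, so
$f_{\psi_i}$ is bounded. \qed

\begin{corollary}\label{cormixed}
Let $K,K_1,\dots,K_n\in C^2_+$, $p\neq-n$, and
\[
\psi=\kappa\,\prod_{i=1}^n\big(h_{K_i}^{1-p}f_{K_i}\big)^{\frac1{n+p}}\circ N_K .
\]
Then $L(f_\psi)=as_p(K_1,\dots,K_n)$, which Theorem \ref{mixed} expresses
through the mixed divergences.
\end{corollary}

\noindent{\bf Proof.}
The weight $f_\psi$ is continuous and positive, and $r$ is bounded away from
zero because $\partial K$ is compact and $C^2$. Apply (\ref{psi}) and change
variables by the Gauss map. \qed

\bigskip
{\bf Remark.}
In \cite[Corollary 3.3]{W} the constant is $a=2n\log(R_0/r_0)$. Corollary
\ref{corKL} includes this value whenever it yields a positive integrable
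weight. In the first factor of the weight $f_{PQ}$ printed there,
$\langle x,N_K(x)\rangle$ should be $\langle x,N_K(x)\rangle^n$. We have not
treated the variant with illumination surface bodies that is mentioned in
\cite{W}.

\end{document}
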